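\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sk}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Manx knots without $6j$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and van der Veen found a family of Montesinos knots whose colored Jones polynomials have linearly growing leading coefficients, and hence no tail. We give an elementary proof of their theorem, in which a single recurrence takes the place of the $6j$-symbols.
\end{abstract}

\maketitle

\section{Introduction}

The colored Jones polynomials of a knot $K$ form a sequence of Laurent polynomials $J_{K,n}(v)$, one for each dimension $n$ of an irreducible representation of quantum $sl_2$. When $K$ is alternating, each of the top coefficients is eventually constant up to sign, and the limiting series is known as the tail of $K$. This was conjectured by Dasbach and Lin \cite{DL06} and proved by Armond \cite{Arm13} and by Garoufalidis and L\^e \cite{GL15}.

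Lee and van der Veen \cite{LV18} showed that in general even the first coefficient can grow linearly with the color. They call knots with this behavior \emph{Manx}. Their examples are the Montesinos knots $C(5,-3,5,u)$ of Figure \ref{fig.knot}, with $u\leq -3$ odd. Their proof uses a fourfold state sum with three $6j$-symbols in each term. It needs the leading term of the $6j$-symbol and the monotonicity of a piecewise quadratic function on a four-dimensional polytope. The degree of the polynomial for pretzel knots has since been studied by skein theory, through an analysis of Kauffman states in \cite{GLV20} and through Khovanov's formulas for the coefficients of the Jones-Wenzl projector in \cite{LV20}.

In this note we prove the theorem from the fusion and twist rules alone. We use no $6j$-symbols and never expand a projector. The point is that the crossingless colored tangles are Newton interpolation polynomials in a single element, so that their tangle sums obey a simple recurrence. We find that the leading coefficient of $J_{C(5,-3,5,u),n+1}$ is $\lfloor n/2\rfloor+1$. The value printed in \cite{LV18} is $\lfloor n/2\rfloor$, which is too small by one: it would vanish for $n=1$. The slip is only in the final count, since the dominant terms found there are the same as ours.

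\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.62,thick]
\draw (0,0) rectangle (1,3);       \node at (.5,1.5) {$5$};
\draw (2.4,1.4) rectangle (3.6,3); \node at (3,2.2) {$-3$};
\draw (2.1,0) rectangle (3.9,.9);  \node at (3,.45) {$u$};
\draw (5,0) rectangle (6,3);       \node at (5.5,1.5) {$5$};
\draw (.8,3) to[out=90,in=90] (2.7,3);
\draw (3.3,3) to[out=90,in=90] (5.2,3);
\draw (.2,3) to[out=90,in=90,looseness=.75] (5.8,3);
\draw (.8,0) to[out=-90,in=-90] (2.3,0);
\draw (3.7,0) to[out=-90,in=-90] (5.2,0);
\draw (.2,0) to[out=-90,in=-90,looseness=.75] (5.8,0);
\draw (2.7,1.4) -- (2.3,.9);
\draw (3.3,1.4) -- (3.7,.9);
\end{tikzpicture}
\end{center}
\caption{The knot $C(5,-3,5,u)$. Tall boxes hold vertical half twists and the wide box holds horizontal ones. The three tangles have fractions $1/5$, $1/(-3+1/u)$ and $1/5$.}
\label{fig.knot}
\end{figure}

Several ingredients have precedents. Twist regions were expanded in crossingless tangles by Yamada \cite{Yam92}, Masbaum \cite{Mas03}, Hajij \cite{Haj17} and Yuasa \cite{Yua17}. The sum of two such tangles is a case of Hajij's bubble element \cite{Haj14}, whose exact expansion we do not need. Newton products with essentially the same nodes occur in Habiro's cyclotomic expansion, see \cite{Mas03}. The quadratic form $-4(a-c)^2$ that ends the argument is the one found in \cite{LV18}. What we add is the short route to it.

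Section \ref{sec.cj} sets up the skein theory and derives the recurrence. In Section \ref{sec.tail} we read off leading terms and arrive at the main result, Theorem \ref{t.main}.

\section{Colored Jones polynomial}\label{sec.cj}

We use the Kauffman bracket over $\mathbb{Q}(v)$, with $A=v^{-1}$, and fix $n\geq 1$. Put
\[
[j]=\frac{v^{2j}-v^{-2j}}{v^2-v^{-2}},\qquad [j]!=[1][2]\cdots[j],\qquad y_j=[j][j+1].
\]
The symbols $\sim$, $O$ and $o$ refer to the limit $v\to\infty$ with $n$ fixed. Thus $x\sim Cv^d$ says that $x$ has leading term $Cv^d$. For $j\geq 1$ we have $[j]\sim v^{2j-2}$ and $y_j\sim v^{4j-2}$, while $y_0=0$.

Let $\Sk$ be the skein space of a square with $n$ strands at each corner, each of the four bundles passing through the Jones-Wenzl projector $f_n$. Write $XY$ for $X$ stacked on top of $Y$, and $X*Y$ for the tangle sum, with $X$ to the left of $Y$. Write $X'$ for $X$ turned counterclockwise by a quarter turn, so that $(XY)'=X'*Y'$. The trace $\tr X$ is the bracket of the diagram obtained by joining the top of $X$ to its bottom.

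For $0\leq m\leq n$ let $D_m$ be the crossingless tangle of Figure \ref{fig.basis}. These tangles span $\Sk$, because any other crossingless matching has a turnback at a projector. We have $D_m'=D_{n-m}$, so a half turn acts trivially on $\Sk$. The unit for stacking is $D_n$, and the unit for $*$ is $D_0$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=.85,thick,every node/.style={font=\scriptsize}]
\begin{scope}
\foreach \x in {0,2.4}{
  \draw (\x,0) rectangle +(.8,.2);
  \draw (\x,3) rectangle +(.8,.2);
  \draw (\x+.4,0) -- +(0,-.4) node[right] {$n$};
  \draw (\x+.4,3.2) -- +(0,.4) node[right] {$n$};
}
\draw (.2,.2) -- node[left] {$m$} (.2,3);
\draw (3,.2) -- node[right] {$m$} (3,3);
\draw (.6,3) to[out=-90,in=-90,looseness=.7] node[above] {$n-m$} (2.6,3);
\draw (.6,.2) to[out=90,in=90,looseness=.7] node[below] {$n-m$} (2.6,.2);
\end{scope}
\begin{scope}[xshift=6.5cm]
\foreach \x in {0,2.4}{
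  \draw (\x,0) rectangle +(.8,.2);
  \draw (\x,3) rectangle +(.8,.2);
  \draw (\x+.4,0) -- +(0,-.4) node[right] {$m$};
  \draw (\x+.4,3.2) -- +(0,.4) node[right] {$m$};
}
\draw (1.1,1.5) rectangle (2.1,1.7);
\node at (2.45,1.6) {$2b$};
\draw (.2,3) to[out=-90,in=90] (1.3,1.7);
\draw (3,3) to[out=-90,in=90] (1.9,1.7);
\draw (.2,.2) to[out=90,in=-90] (1.3,1.5);
\draw (3,.2) to[out=90,in=-90] (1.9,1.5);
\node at (.15,2.35) {$b$}; \node at (3.05,2.35) {$b$};
\node at (.15,.85) {$b$};  \node at (3.05,.85) {$b$};
\draw (.6,3) to[out=-90,in=-90,looseness=.7] node[above] {$m-b$} (2.6,3);
\draw (.6,.2) to[out=90,in=90,looseness=.7] node[below] {$m-b$} (2.6,.2);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The tangles $D_m$ (left) and $H^m_b$ (right). Boxes are Jones-Wenzl projectors and labels count parallel strands.}
\label{fig.basis}
\end{figure}

We need two textbook rules, see \cite{KL94,MV94} or \cite[Chapter 14]{Lic97}. The first is fusion. With $H^m_b$ as in Figure \ref{fig.basis},
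\begin{equation}\label{e.fusion}
f_m\otimes f_m=\sum_{b=0}^m\frac{[2b+1]}{\theta_{m,b}}H^m_b,
\qquad
\theta_{m,b}=(-1)^{m+b}\,\frac{[m+b+1]!\,[m-b]!\,[b]!^2}{[m]!^2\,[2b]!}.
\end{equation}
For $m=n$ the summands $P_b=[2b+1]H^n_b/\theta_{n,b}$ are orthogonal idempotents for stacking, and $\tr P_b=[2b+1]$. The second is the twist rule. Let $\sigma\in\Sk$ be the colored version of the crossing whose vertical smoothing has weight $v^{-1}$. Then $\sigma=\epsilon T$, where
\begin{equation}\label{e.twist}
\epsilon=(-1)^nv^{n(n+2)},\qquad T=\sum_{b=0}^n\lambda_bP_b,\qquad \lambda_b=(-1)^bv^{-2b(b+1)}.
\end{equation}

For a knot diagram of writhe $w$, the polynomial $J_{K,n+1}$ is $\epsilon^w$ times the bracket of the diagram colored by $f_n$. The unknot gets the value $(-1)^n[n+1]$, as in \cite{LV18}.

Now let $k=-u$. The twist regions of $C(5,-3,5,u)$ are $\sigma^5$, $\sigma^{-3}$, $\sigma^5$ and $(\sigma^k)'$, with the same handedness as in the state sum of \cite{LV18}. Up to a cyclic permutation of its tangles, the diagram is the numerator closure of $\sigma^5*\sigma^5*\bigl(\sigma^{-3}(\sigma^k)'\bigr)$. Slide the third tangle around the closure until it lies below the other two. This gives it a half turn, which has no effect in $\Sk$. Hence
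\begin{equation}\label{e.J}
J_{C(5,-3,5,u),n+1}=\epsilon^{\,w+7+k}\,L(T^5*T^5),
\qquad\text{where}\quad L(X)=\tr\bigl(X\,T^{-3}\,(T^k)'\bigr).
\end{equation}
The writhe has the parity of the number of crossings, which is $13+k$. So the exponent of $\epsilon$ is even, and the prefactor is just a power of $v$.

The rest of the proof comes from comparing the $D_m$ with the $P_b$.

\begin{lemma}\label{l.newton}
For $0\leq m\leq n$ we have
\[
D_m=\sum_{b=0}^n M_{m,b}P_b,\qquad M_{m,b}=\prod_{j=m+1}^n\frac{y_b-y_j}{[j]^2}.
\]
In particular $M_{m,b}=0$ for $b>m$, and $M_{m,b}\sim(-v^2)^{n-m}$ for $b\leq m$.
\end{lemma}

\begin{proof}
Since $f_n$ absorbs smaller projectors, we may insert $f_m\otimes f_m$ on the vertical strands of $D_m$ and apply \eqref{e.fusion}. Absorbing the copies of $f_m$ again turns $H^m_b$ into $H^n_b$. Therefore $D_m=\sum_{b\leq m}(\theta_{n,b}/\theta_{m,b})P_b$. For $j>b$ we have
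\[
\frac{\theta_{j,b}}{\theta_{j-1,b}}=-\frac{[j-b][j+b+1]}{[j]^2}=\frac{y_b-y_j}{[j]^2}\sim -v^2,
\]
which proves the claims for $b\leq m$. For $b>m$ the factor $j=b$ of the product vanishes.
\end{proof}

Thus $D_m$ is a Newton polynomial in the element $Y=\sum_b y_bP_b$. A quarter turn converts this into a statement about tangle sums. We set $D_{-1}=D_{n+1}=0$.

\begin{lemma}\label{l.rec}
For $0\leq a,c\leq n$ we have
\[
[n-c]^2\,D_a*D_{c+1}=[n-a]^2\,D_{a+1}*D_c+(y_{n-a}-y_{n-c})\,D_a*D_c .
\]
\end{lemma}

\begin{proof}
Lemma \ref{l.newton} gives $YD_m=D_mY=y_mD_m+[m]^2D_{m-1}$ for $0\leq m\leq n$. Taking $m=n-a$ and turning, we get
\[
Y'*D_a=D_a*Y'=y_{n-a}D_a+[n-a]^2D_{a+1}.
\]
Now expand both sides of $D_a*(Y'*D_c)=(D_a*Y')*D_c$.
\end{proof}

The matrix $M$ is triangular, which also yields the leading terms of a twist region.

\begin{lemma}\label{l.twist}
For $r\geq 1$ we have $T^r=\sum_{a=0}^n t_{r,a}D_a$ with $t_{r,a}\sim\lambda_a^r(-v^2)^{a-n}$.
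\end{lemma}

\begin{proof}
Comparing coefficients of $P_a$ gives
\[
t_{r,a}M_{a,a}=\lambda_a^r-\sum_{m>a}t_{r,m}M_{m,a}.
\]
By downward induction on $a$, the $m$-th term of the sum is $\sim\lambda_m^r$, which is $o(\lambda_a^r)$. Hence $t_{r,a}M_{a,a}\sim\lambda_a^r$.
\end{proof}

\section{The absence of a tail}\label{sec.tail}

Assume $k=-u\geq 2$. We estimate $L$ first on $D_m$, then on $D_a*D_c$, and finally on $T^5*T^5$.

By Lemmas \ref{l.twist} and \ref{l.newton}, the horizontal twist region is
\[
(T^k)'=\sum_{d=0}^n t_{k,d}D_{n-d}=\sum_{b=0}^n\mu_bP_b,
\qquad \mu_b=\sum_{d=0}^n t_{k,d}M_{n-d,b}.
\]
In $\mu_b$ the term $d=0$ is $\sim(-v^2)^{-n}$. A term with $d\geq1$ is $O(v^{-2n+4d-2kd(d+1)})$, which is smaller because $k\geq 2$. So $\mu_b\sim(-v^2)^{-n}$ for every $b$. It follows that in
\[
L(D_m)=\sum_{b=0}^m M_{m,b}\,\lambda_b^{-3}\,\mu_b\,[2b+1]
\]
the $b$-th term is $\sim(-1)^{m+b}v^{6b^2+10b-2m}$. The last term dominates, and
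\begin{equation}\label{e.one}
L(D_m)\sim v^{6m^2+8m}.
\end{equation}

Next let $\chi(m)=1$ for $m\leq n$ and $\chi(m)=0$ for $m>n$. We claim that for $0\leq a,c\leq n$,
\begin{equation}\label{e.two}
L(D_a*D_c)=v^{h(a,c)}\bigl(\chi(a+c)+o(1)\bigr),
\qquad h(a,c)=6(a+c)^2+8(a+c)-4ac.
\end{equation}
For $c=0$ this is \eqref{e.one}. Suppose it holds for some $c<n$ and all $a$. Apply $L$ to Lemma \ref{l.rec} and divide by $[n-c]^2\sim v^{4(n-c-1)}$. Since $y_{n-a}-y_{n-c}=O(v^{4n-2})$, we obtain
\[
L(D_a*D_{c+1})=\frac{[n-a]^2}{[n-c]^2}\,L(D_{a+1}*D_c)+O\bigl(v^{h(a,c)+4c+2}\bigr).
\]
The error is $o(v^{h(a,c+1)})$, because $h(a,c+1)-h(a,c)=8a+12c+14>4c+2$. If $a<n$, the fraction is $\sim v^{4c-4a}$, and $h(a+1,c)+4c-4a=h(a,c+1)$. If $a=n$, the fraction vanishes and so does $\chi(a+c+1)$. In both cases \eqref{e.two} follows for $c+1$, which proves the claim.

Finally, Lemma \ref{l.twist} gives $t_{5,a}\sim(-1)^nv^{-10a^2-8a-2n}$. Combining this with \eqref{e.two}, we find
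\[
L(T^5*T^5)=\sum_{a,c=0}^n t_{5,a}\,t_{5,c}\,L(D_a*D_c)
=v^{-4n}\sum_{a,c=0}^n v^{-4(a-c)^2}\bigl(\chi(a+c)+o(1)\bigr).
\]
As $v\to\infty$, the last sum tends to the number of pairs with $a=c$ and $a+c\leq n$. These are $a=c=0,1,\dots,\lfloor n/2\rfloor$. In view of \eqref{e.J}, we have proved the theorem of Lee and van der Veen.

\begin{theorem}\label{t.main}
Let $u\leq -3$ be odd. For every $n\geq 1$, the polynomial $J_{C(5,-3,5,u),n+1}(v)$ has leading coefficient $\lfloor n/2\rfloor+1$. In particular, $C(5,-3,5,u)$ is a Manx knot.
\end{theorem}

The diagram has writhe $w=13-u$, so the proof also gives the degree $2n(n+2)(10-u)-4n$, in agreement with \cite{LV18}.

The pretzel knot $P(5,-3,5)$, also noted there to be Manx, needs no separate argument. Deleting the horizontal twist region replaces every $\mu_b$ by $1$. This multiplies each of our estimates for $L$ by $(-v^2)^n$, while the exponent of $\epsilon$ stays even. The leading coefficient of $J_{P(5,-3,5),n+1}$ is therefore $(-1)^n(\lfloor n/2\rfloor+1)$.

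\end{document}
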